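\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Square-Root Convergence Factor of Relaxed Windowed Anderson Acceleration for Symmetric and Normal Fixed-Point Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric contraction $W$, the known guarantees for windowed Anderson acceleration give a convergence factor $1-O(1-\|W\|)$, whereas unlimited memory gives $1-\Theta(\sqrt{1-\|W\|})$. This paper shows that a one-line change gives the square-root rate with a fixed window. The new iterate moves only part of the way from the fixed-point step to the Anderson step, and the fraction is an explicit function of the residuals in the window. No spectral information and no additional evaluations are needed. For every normal $W$, the method converges at least as fast as two-point extrapolation with the best nonnegative constant coefficient. Its exact worst-case factor is $1-\sqrt{1-\|W\|}$ for positive semidefinite $W$ at any depth. For symmetric $W$, at any depth of two or more, it is $2\sin(\frac13\arcsin\|W\|)$. The square-root rate also holds for spectra in the deltoid and the astroid. With a bound on the weights, which is automatic at depth one, the same factors hold for nonlinear maps that are only differentiable at the fixed point. For gradient steps on smooth strongly convex functions, the method converges from every starting point.

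\vspace{3mm}
\noindent\textbf{Keywords:} Anderson acceleration, fixed-point method, adaptive momentum

\vspace{3mm}
\noindent\textbf{MSC codes:} 65F10, 65H10, 65B99, 90C25
\end{abstract}

\section{Introduction}\label{sec:intro}
Anderson acceleration (AA) \cite{anderson} speeds up an iteration $x_{k+1}=q(x_k)$ by mixing earlier iterates with least-squares weights. When $q(x)=Wx+a$ and all iterates are kept, it is essentially GMRES \cite{walker}. For symmetric $W$ it then needs $O((1-\|W\|)^{-1/2})$ steps per digit, in place of $O((1-\|W\|)^{-1})$. Implementations keep only a window of $m+1$ iterates, and this version is written AA($m$). A central question is whether least-squares mixing on a fixed window can deliver the same square-root gain.

The existing theory gives much less. Toth and Kelley \cite{toth} proved that AA($m$) is no slower than the fixed-point iteration on linear contractions. Evans, Pollock, Rebholz and Xiao \cite{evans} expressed the improvement through a gain that is measured during the run. Garner, Lerman and Zhang \cite{glz} proved a strictly smaller convergence factor for symmetric $W$. They extended it to nonlinear maps with a symmetric Jacobian by bounding the weights. Their bound is at least $1-2(1-\lambda_{\max}(W))$ when $\lambda_{\min}(W)\le0$. Lerman and Zhang \cite{lz} determined exactly when AA($m$) beats $\|W\|$ for a general linear contraction. They noted that stationary methods with a fixed window attain a square-root gain on cusped spectral regions, such as the deltoid and the astroid, and asked whether AA does. Far from a fixed point, AA(1) can cycle \cite{mai} and AA($m$) with $m\ge2$ can diverge \cite{quartz}, even for gradient steps on smooth strongly convex functions.

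Stationary methods attain the square-root gain when their coefficients are tuned to the spectrum \cite{nesterov,niethammer,hong,cowal}. De Sterck and He \cite{dsh} computed optimal stationary coefficients for AA and used the resulting factors as numerical estimates for the adaptive method. Other variants replace the sliding window by a short recurrence that reproduces the minimal residual method on symmetric linear problems \cite{stam,aatgs,greif}. They rely on orthogonality relations inherited from the first step, and nonlinearity disturbs these relations. Momentum can also be tuned by estimating spectral bounds during the run \cite{hageman,austin,nagfree}, or controlled by restarts \cite{odonoghue}.

This paper proves that AA($m$) attains the square-root gain once its correction is shortened by the factor $\theta_k$ in \eqref{eq:theta} below. At depth one, the change is to replace a positive Anderson coefficient $b$ by $b/(2+b)$, and a negative one by zero. Shortened Anderson corrections have been used before to improve stability \cite{sam,dallas}. What is new here, to our knowledge, is the formula for $\theta_k$ and its guarantee: one step satisfies the Lyapunov inequalities of a whole family of stationary methods simultaneously. The method therefore matches the best member of the family without identifying it. The comparison holds from any window of iterates, so it survives nonlinearity and persistent small errors. Our results concern the relaxed method, and we make no claim about the rate of ordinary AA($m$).

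\noindent
\textbf{Definitions and notation:} We use the Euclidean inner product on $\R^n$ and $\C^n$, and the operator norm for matrices. A real matrix $W$ is normal if $WW^T=W^TW$, and $\sigma(W)$ denotes its spectrum. We write $b_+=\max(b,0)$. The residual at $x_k$ is $r_k=q(x_k)-x_k$. The $r$-linear convergence factor of a sequence converging to $x_*$, or simply its factor, is $\limsup_{k\to\infty}\|x_k-x_*\|^{1/k}$.

\noindent
\textbf{Organization of the rest of the paper:} Section~\ref{sec:AA} defines the algorithm. Section~\ref{sec:main} states the results for linear and nonlinear operators and gives the inequality behind them. Section~\ref{sec:proofs} contains the remaining proofs, and Section~\ref{sec:conclusion} lists open questions.

\section{Relaxed Anderson Acceleration}\label{sec:AA}
We seek a fixed point $x_*$ of $q:\R^n\to\R^n$. Besides the depth $m$, Algorithm~\ref{alg:raa} takes a lag $\ell\in\{1,\dots,m\}$. The lag reflects the shape of the spectrum and does not depend on the conditioning. One takes $\ell=1$ for a positive semidefinite Jacobian and $\ell=2$ for a general symmetric one.

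\begin{algorithm}[ht]
\caption{Relaxed AA($m$) with lag $\ell$}\label{alg:raa}
\begin{flushleft}
{\bf Input:} Operator $q$, initialization $x_0$, integers $m\ge\ell\ge1$.\\
{\bf Steps:}\\
{\bf 1:} Set $x_{k+1}=q(x_k)$ for $0\le k<\ell$. Then set $k=\ell$.\\
{\bf 2:} Let $J_k=\{\max(0,k-m),\dots,k\}$. Choose weights $\alpha_j$ with $\sum_{j\in J_k}\alpha_j=1$ that minimize the norm of $\bar y_k=\sum_{j\in J_k}\alpha_jr_j$.\\
{\bf 3:} Let $G_k=\|r_k\|^2-\|\bar y_k\|^2$ and $V_k=\ip{r_k}{r_{k-\ell}-r_k}$. Put $\theta_k=0$ if $V_k\le0$, and otherwise
\begin{equation}\label{eq:theta}
\theta_k=\frac{V_k}{\ell\,G_k+(\ell+1)V_k}.
\end{equation}
{\bf 4:} Set $x_{k+1}=(1-\theta_k)\,q(x_k)+\theta_k\sum_{j\in J_k}\alpha_jq(x_j)$.\\
{\bf 5:} Increase $k$ by one and return to Step 2.
\end{flushleft}
\end{algorithm}

Ordinary AA($m$) corresponds to $\theta_k=1$. Both methods evaluate $q$ once per step. We write Step 4 as $x_{k+1}=\sum_j\omega_jq(x_j)$, where the weights $\omega_j$ depend on $k$ and sum to one, and we define
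\[
y_k=\sum_j\omega_jr_j=(1-\theta_k)r_k+\theta_k\bar y_k .
\]
For $k<\ell$ we put $y_k=r_k$. Since $0\le\theta_k\le1$ and $\|\bar y_k\|\le\|r_k\|$, we always have
\begin{equation}\label{eq:yr}
\|y_k\|\le\|r_k\|.
\end{equation}

The convergence proofs allow $J_k$ to be replaced, at any step, by a subset that contains $k-\ell$ and $k$. For the \emph{two-point window} $J_k=\{k-\ell,k\}$, the Anderson coefficient is $b=V_k/\|r_k-r_{k-\ell}\|^2$ (zero if $r_k=r_{k-\ell}$), and $G_k=bV_k$. The step becomes
\begin{equation}\label{eq:twopoint}
x_{k+1}=q(x_k)+\beta_k\big(q(x_k)-q(x_{k-\ell})\big),\qquad
\beta_k=\frac{b_+}{\ell+1+\ell b_+}\in\Big[0,\frac1\ell\Big).
\end{equation}
In particular, $\sum_j|\omega_j|<3$ for such a step.

For nonlinear operators we use the \emph{capped} method. It fixes $\Lambda\ge3$ and, whenever $\sum_j|\omega_j|>\Lambda$, recomputes the step with the two-point window. This plays the role of the weight bound in \cite{glz} and needs no further evaluation of $q$. For $m=1$ the cap is never active.

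\section{Main Results}\label{sec:main}
Section~\ref{sec:linear} treats linear operators. Section~\ref{sec:reformulate} expresses the choice of $\theta_k$ as a family of inequalities. Section~\ref{sec:nonlinear} treats nonlinear operators, and Section~\ref{sec:discussion} discusses the scope of the results.

\subsection{Linear Symmetric and Normal Operators}\label{sec:linear}
Let $q(x)=Wx+a$. Our benchmark is the stationary method
\begin{equation}\label{eq:stationary}
x_{k+1}=q(x_k)+\beta\big(q(x_k)-q(x_{k-\ell})\big),\qquad\beta\ge0 .
\end{equation}
For $\ell=1$ this is stationary AA(1), that is, Nesterov's method with constant momentum. Its worst-case factor $\rho_\ell(W,\beta)$ is the largest modulus of a root of the polynomials
\begin{equation}\label{eq:char}
p_w(z)=z^{\ell+1}-(1+\beta)wz^\ell+\beta w,\qquad w\in\sigma(W).
\end{equation}
The factor of the optimally tuned method is
\[
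\rho_\ell(W)=\min_{\beta\ge0}\rho_\ell(W,\beta).
\]

\begin{theorem}[Relaxed AA($m$) matches the best stationary coefficient]\label{thm:linear}
Let $q(x)=Wx+a$ with $\|W\|<1$, and let $m\ge\ell\ge1$. From every initialization, Algorithm~\ref{alg:raa} satisfies $\|r_{k+1}\|\le\|W\|\,\|r_k\|$ for all $k$. If $W$ is normal, then also
\begin{equation}\label{eq:mainbound}
\|r_k\|\le 2\cdot3^\ell\,k\,\rho_\ell(W)^k\,\|r_0\|\qquad(k\ge1).
\end{equation}
In particular, the $r$-linear convergence factor is at most $\rho_\ell(W)$.
\end{theorem}

The constant in \eqref{eq:mainbound} does not depend on the depth, the dimension or the spectrum. To evaluate $\rho_\ell(W)$, define
\[
\psi_\ell(t)=\frac{(\ell+1)t-t^{\ell+1}}{\ell},\qquad
\Omega_\ell=\{w\in\C:\ w\,\psi_\ell(t)\ne1\text{ whenever }|t|<1\}.
\]
The function $\psi_\ell$ increases from $0$ to $1$ on $[0,1]$. We denote its inverse there by $\varrho_\ell$.

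\begin{proposition}[Exact factors on cusped regions]\label{prop:regions}
Let $0<\lambda<1$ and $m\ge\ell\ge1$.
\begin{enumerate}
\item[(a)] If $W$ is normal and $\sigma(W)\subset\lambda\Omega_\ell$, then $\|W\|\le\lambda$ and
\[
\rho_\ell(W)\le\varrho_\ell(\lambda)\le1-\sqrt{\frac{2(1-\lambda)}{\ell+1}} .
\]
\item[(b)] If in addition $Wr_0=\lambda r_0\ne0$, then the factor of Algorithm~\ref{alg:raa} equals $\varrho_\ell(\lambda)$.
\item[(c)] We have $[-\frac13,1]\subset\Omega_1$ and $[-1,1]\subset\Omega_2$. For $\ell\ge3$, the set $\Omega_\ell$ contains the closed region bounded by the hypocycloid
\[
\big((\ell-1)e^{i\phi}+e^{-i(\ell-1)\phi}\big)/\ell,\qquad 0\le\phi\le2\pi .
\]
\end{enumerate}
\end{proposition}

The hypocycloids with $\ell=3$ and $\ell=4$ are the deltoid and the astroid. Thus the relaxed method attains the square-root gain that Lerman and Zhang \cite{lz} asked about for ordinary AA. For symmetric matrices the factors have closed forms.

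\begin{corollary}[Symmetric operators]\label{cor:symmetric}
Let $0<\lambda<1$. The worst-case factor of Algorithm~\ref{alg:raa}, over all initializations and all symmetric $W$ in the stated class, is exactly
\[
\begin{array}{ll}
1-\sqrt{1-\lambda} & \text{for }\sigma(W)\subset[0,\lambda],\quad \ell=1,\quad m\ge1,\\[1mm]
2\sin\big(\tfrac13\arcsin\lambda\big) & \text{for }\sigma(W)\subset[-\lambda,\lambda],\quad \ell=2,\quad m\ge2 .
\end{array}
\]
In each case, the square of this factor is at most the Chebyshev factor of the interval, which is $(1-\sqrt{1-\lambda})/(1+\sqrt{1-\lambda})$ and $\lambda/(1+\sqrt{1-\lambda^2})$, respectively.
\end{corollary}

The Chebyshev factor is the best possible in a dimension-independent bound for any Krylov method, including AA with unlimited memory \cite{greenbaum}. In the worst case, then, the relaxed method needs asymptotically at most twice as many steps as the best such method. For example, if $\|W\|=0.9999$, the second factor is about $0.9918$. This means about $280$ steps per digit, against about $23{,}000$ for the fixed-point iteration.

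\subsection{The Relaxed Step as a Family of Inequalities}\label{sec:reformulate}
For $k\ge\ell$ and a comparison coefficient $\beta$, define
\begin{equation}\label{eq:es}
e_k=y_k-(1+\beta)r_k+\beta r_{k-\ell},\qquad
s_k=(\ell+1)y_k-\ell(1+\beta)r_k .
\end{equation}
The vector $e_k$ is the difference between the mixed residual $y_k$ and the one that \eqref{eq:stationary} would use. For a linear operator, $e_k$ and $s_k$ arise by applying the polynomials $p_w(z)$ and $zp_w'(z)$, with $z$ acting as the shift, to the sequence $(y_k)$. The next lemma is the reason for formula \eqref{eq:theta}. It makes no assumption on $q$.

\begin{lemma}\label{lem:key}
For every $k\ge\ell$ and every $\beta\in[0,1/\ell]$, we have $\ip{e_k}{s_k}\le0$.
\end{lemma}
\begin{proof}
Put $g=\bar y_k-r_k$ and $u=r_k-r_{k-\ell}$, and omit the index $k$ from $G$, $V$ and $\theta$. The least-squares residual $\bar y_k$ is orthogonal to $g$ and to $u$. Hence
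\[
\|g\|^2=G,\qquad \ip{g}{r_k}=-G,\qquad \ip{g}{u}=V,\qquad \ip{u}{r_k}=-V .
\]
Since $e_k=\theta g-\beta u$ and $s_k=(1-\ell\beta)r_k+(\ell+1)\theta g$, we obtain
\[
\ip{e_k}{s_k}=(\beta V-\theta G)\big(1-\ell\beta-(\ell+1)\theta\big).
\]
If $V\le0$, then $\theta=0$ and the product is $\beta V(1-\ell\beta)\le0$. If $V>0$, then \eqref{eq:theta} gives $1-(\ell+1)\theta=\ell\theta G/V$. The product is then $-(\ell/V)(\beta V-\theta G)^2\le0$.
\end{proof}

\subsection{Nonlinear Operators}\label{sec:nonlinear}
We now assume only that $q$ is close to a normal linear map near $x_*$.

\begin{theorem}[Convergence factor for nonlinear operators]\label{thm:nonlinear}
Let $q(x_*)=x_*$, let $W$ be normal with $\|W\|<1$, and put $\rho=\rho_\ell(W)$. Consider the capped method with $m\ge\ell\ge1$ and $\Lambda\ge3$.
\begin{enumerate}
\item[(a)] Let $\rho<\tau<1$ and
\[
\epsilon=\frac{(1-\|W\|)(\tau-\rho)^2\,\tau^{m+\ell+1}}{32\Lambda}.
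\]
Suppose that, for some $R>0$,
\begin{equation}\label{eq:near}
\|q(x)-x_*-W(x-x_*)\|\le\epsilon\|x-x_*\|\qquad\text{whenever }\|x-x_*\|\le R .
\end{equation}
Then there is $\delta>0$ such that every run with $m+1$ consecutive iterates within distance $\delta$ of $x_*$ converges to $x_*$ with factor at most $\tau$. This includes every run with $\|x_0-x_*\|\le\Lambda^{-m}\delta$.
\item[(b)] Suppose that $q$ is differentiable at $x_*$ with Jacobian $W$. Then the method converges from every initialization near $x_*$. Every run that converges to $x_*$, wherever it starts, has factor at most $\rho_\ell(W)$.
\end{enumerate}
\end{theorem}

Part (a) covers nonsmooth maps and Jacobians that are only approximately normal. For symmetric $W$, $\ell=2$ and fixed $m$ and $\Lambda$, the choice $\tau=(1+\rho)/2$ shows that the square-root gain survives persistent relative errors of order $(1-\|W\|)^2$.

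The next result concerns the class of maps on which ordinary AA($m$) can cycle or diverge \cite{mai,quartz}.

\begin{theorem}[Global convergence for gradient maps]\label{thm:global}
Let $F:\R^n\to\R$ be strongly convex with an $L$-Lipschitz gradient and minimizer $x_*$, and let $q(x)=x-\nabla F(x)/L$. Run the capped method with $\ell=1$ and any $m\ge1$. Use the two-point window also whenever the proposed iterate violates
\begin{equation}\label{eq:test}
\|x_{k+1}-q(x_k)\|\le\|q(x_k)-q(x_{k-1})\| .
\end{equation}
Then $x_k\to x_*$ from every initialization. If $F$ is twice differentiable at $x_*$, the factor is at most
\[
1-\sqrt{\lambda_{\min}(\nabla^2F(x_*))/L}.
\]
\end{theorem}

For $m=1$, neither the cap nor \eqref{eq:test} is ever active. The method is then \eqref{eq:twopoint} with $\beta_k=b_+/(2+b_+)$. It attains the factor of Nesterov's method tuned to the curvature at the solution, without using that curvature or any value of $F$.

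\subsubsection{A Nonlinear Example: Tyler's M-estimator}
Given $a_1,\dots,a_n\in\R^p$, Tyler's estimator can be computed from a fixed point of the map \cite{zcs}
\[
\Phi_j(w)=-\log\big(a_j^T\Sigma(w)^{-1}a_j\big),\qquad \Sigma(w)=\frac pn\sum_{i=1}^ne^{w_i}a_ia_i^T .
\]
It is shown in \cite{glz} that the Jacobian at a fixed point is symmetric, with entries $\frac pne^{w_i+w_j}(a_i^T\Sigma(w)^{-1}a_j)^2$. By the Schur product theorem it is also positive semidefinite. Since $\Phi$ commutes with the addition of constant vectors, we may work on vectors of mean zero, and let $q$ be $\Phi$ followed by subtraction of the mean. Let $\lambda_2$ be the largest eigenvalue of the Jacobian on this subspace, and suppose $\lambda_2<1$. The fixed-point iteration has worst-case local factor $\lambda_2$. By Theorem~\ref{thm:nonlinear} and Proposition~\ref{prop:regions}, relaxed AA(1) has local factor at most $1-\sqrt{1-\lambda_2}$.

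\subsection{Discussion of Results}\label{sec:discussion}
Compared with \cite{glz}, the distance of the guaranteed factor from one grows from order $1-\|W\|$ to order $\sqrt{1-\|W\|}$. The nonlinear result also needs less regularity, since no quadratic bound on the remainder is assumed.

Relaxation can be combined with the usual damping, which replaces $W$ by $\gamma W+(1-\gamma)I$. For a symmetric contraction, $\gamma=\frac12$ and $\ell=1$ give the factor $1-\sqrt{(1-\lambda_{\max}(W))/2}$ at every depth. The proofs also hold in any other inner product in which $W$ is normal, provided that the algorithm uses that inner product.

The results have three limits. First, relaxation gives up finite termination. Ordinary AA(1) solves the example in Proposition~\ref{prop:regions}(b) exactly, so the relaxed method is not faster on every problem. Second, the guarantee is the same for all $m\ge\ell$, and we prove no benefit from a larger window. Third, the square-root rate in Theorem~\ref{thm:global} is asymptotic. We report no numerical experiments.

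\section{Technical Proofs}\label{sec:proofs}

\subsection{A Lyapunov Function for Each Stationary Method}
Let $W$ be normal. The number $\ell(1+\beta)w/(\ell+1)$ is a root of $p_w'$. By the Gauss--Lucas theorem, it lies in the convex hull of the roots of $p_w$. Therefore
\begin{equation}\label{eq:GL}
\frac{\ell(1+\beta)}{\ell+1}\|W\|\le\rho_\ell(W,\beta).
\end{equation}
Since $\rho_\ell(W,0)=\|W\|$, no $\beta>1/\ell$ does better than $\beta=0$. By continuity, the minimum that defines $\rho_\ell(W)$ is attained at some $\beta\in[0,1/\ell]$. We fix this $\beta$ and put $\rho=\rho_\ell(W)\le\|W\|$.

Write $W=U\,\mathrm{Diag}(w_1,\dots,w_n)U^*$ with $U$ unitary. List the roots of each $p_{w_j}$, with multiplicity and in any order, as $z_{0j},\dots,z_{\ell j}$. Put
\[
Z_i=U\,\mathrm{Diag}(z_{i1},\dots,z_{in})U^*,\qquad 0\le i\le\ell .
\]
These matrices commute, and $\|Z_i\|\le\rho$. The factorizations of $p_w$ and $p_w'$ give the following identities between polynomials in $t$:
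\begin{align}
\prod_{i=0}^\ell(I-tZ_i)&=I-(1+\beta)tW+\beta t^{\ell+1}W,\label{eq:prod}\\
\sum_{i=0}^\ell\prod_{j\ne i}(I-tZ_j)&=(\ell+1)I-\ell(1+\beta)tW.\label{eq:sum}
\end{align}
Let $B$ be the backward shift, $(By)_k=y_{k-1}$. For $k\ge\ell$ define
\[
v_k^{(i)}=\Big(\prod_{j\ne i}(I-Z_jB)\,y\Big)_k,\qquad
S_k=\Big(\frac1{\ell+1}\sum_{i=0}^\ell\|v_k^{(i)}\|^2\Big)^{1/2}.
\]
Expanding the products gives
\begin{equation}\label{eq:Sinit}
S_k\le\sum_{j=0}^\ell\binom\ell j\rho^j\|y_{k-j}\| .
\end{equation}
Finally, let $\xi_k=r_k-Wy_{k-1}$ for $k\ge1$. These vectors measure the departure of the run from the linear model.

The next lemma is a time-domain form of the inequality $\operatorname{Re}\,zp'(z)/p(z)\ge\frac12\deg p$, valid on a circle enclosing the roots of $p$ and familiar from Tur\'an's work \cite{turan}. Combining such an inequality with a sign condition on the feedback is the passivity argument of control theory \cite{popov}. See \cite{lessard} for related methods in optimization.

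\begin{lemma}\label{lem:lyap}
For every operator $q$ and every run of Algorithm~\ref{alg:raa}, capped or not,
\begin{align}
\|y_k\|&\le\rho\|y_{k-1}\|+S_k &&(k\ge\ell),\label{eq:yrec}\\
S_k&\le\rho S_{k-1}+7\max\big(\|\xi_k\|,\|\xi_{k-\ell}\|\big)&&(k\ge\ell+1).\label{eq:Srec}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:sum},
\[
\tilde s:=\sum_{i=0}^\ell v_k^{(i)}=(\ell+1)y_k-\ell(1+\beta)Wy_{k-1},
\]
and the Cauchy--Schwarz inequality gives $\|\tilde s\|\le(\ell+1)S_k$. Together with \eqref{eq:GL}, this proves \eqref{eq:yrec}.

Now let $k\ge\ell+1$. By \eqref{eq:prod}, the vector
\[
\tilde e:=v_k^{(i)}-Z_iv_{k-1}^{(i)}=y_k-(1+\beta)Wy_{k-1}+\beta Wy_{k-\ell-1}
\]
is real and does not depend on $i$. Summing the identities $\|v_k^{(i)}-\tilde e\|^2=\|Z_iv_{k-1}^{(i)}\|^2$ over $i$ yields
\begin{equation}\label{eq:energy}
S_k^2\le\rho^2S_{k-1}^2+\frac2{\ell+1}\ip{\tilde e}{\tilde s}-\|\tilde e\|^2 .
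\end{equation}
Comparison with \eqref{eq:es} shows that
\[
\tilde e=e_k+(1+\beta)\xi_k-\beta\xi_{k-\ell},\qquad \tilde s=s_k+\ell(1+\beta)\xi_k .
\]
Put $\zeta=\max(\|\xi_k\|,\|\xi_{k-\ell}\|)$. Since $\beta\le1/\ell$, we have $\|\tilde e-e_k\|\le3\zeta$ and $\|\tilde s-s_k\|\le(\ell+1)\zeta$. By Lemma~\ref{lem:key},
\begin{align*}
\ip{\tilde e}{\tilde s}&=\ip{e_k}{s_k}+\ip{\tilde e-e_k}{\tilde s}+\ip{e_k}{\tilde s-s_k}\\
&\le(\ell+1)\big(3\zeta S_k+\zeta\|\tilde e\|+3\zeta^2\big).
\end{align*}
Insert this in \eqref{eq:energy} and use $2\zeta\|\tilde e\|-\|\tilde e\|^2\le\zeta^2$. We get $S_k^2\le\rho^2S_{k-1}^2+6\zeta S_k+7\zeta^2$, that is,
\[
(S_k-3\zeta)^2\le\rho^2S_{k-1}^2+16\zeta^2\le(\rho S_{k-1}+4\zeta)^2 .
\]
This proves \eqref{eq:Srec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
Since $q$ is affine and the weights sum to one, $r_{k+1}=Wy_k$. With \eqref{eq:yr}, this gives the first assertion, and also $\|y_j\|\le\|W\|^j\|r_0\|$.

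Now let $W$ be normal. All $\xi_k$ vanish, and \eqref{eq:GL} gives $\|W\|\le(1+1/\ell)\rho\le2\rho$. By \eqref{eq:Sinit},
\[
S_\ell\le(\rho+\|W\|)^\ell\|r_0\|\le3^\ell\rho^\ell\|r_0\| .
\]
Hence \eqref{eq:Srec} gives $S_k\le3^\ell\rho^k\|r_0\|$ for all $k\ge\ell$. For $j<\ell$ we have $\|y_j\|\le(1+1/\ell)^j\rho^j\|r_0\|\le3\rho^j\|r_0\|$. Induction using \eqref{eq:yrec} now gives
\[
\|y_k\|\le3^\ell(k+1)\rho^k\|r_0\|\qquad(k\ge0).
\]
Since $\|r_k\|\le2\rho\|y_{k-1}\|$, the bound \eqref{eq:mainbound} follows. The errors have the same factor as the residuals, because $r_k=(W-I)(x_k-x_*)$ and $W-I$ is invertible. \qed

\subsection{Proof of Proposition~\ref{prop:regions}}
Write $\varrho=\varrho_\ell(\lambda)$, so that $\ell\lambda=\varrho(\ell+1-\varrho^\ell)$.

\textbf{Part (a).} The function $\psi_\ell$ has modulus at least one on the unit circle and vanishes at $0$. By Rouch\'e's theorem, it takes every value of modulus less than one in the open unit disc. Hence $\Omega_\ell$ lies in the closed unit disc, and $\|W\|\le\lambda$.

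Choose $\beta=\varrho^\ell/(\ell+1-\varrho^\ell)$. For $z=\varrho/t$, substitution in \eqref{eq:char} gives
\[
z^{-\ell-1}p_w(z)=1-\frac w\lambda\,\psi_\ell(t).
\]
If $w\in\lambda\Omega_\ell$, the right side is nonzero for $|t|<1$. Thus $p_w$ has no root with $|z|>\varrho$, and $\rho_\ell(W)\le\varrho$. The second inequality follows from
\[
1-\lambda=\frac{\ell+1}\ell\int_\varrho^1(1-t^\ell)\,dt\le(\ell+1)\int_\varrho^1(1-t)\,dt=\frac{\ell+1}2(1-\varrho)^2 .
\]

\textbf{Part (b).} All residuals are multiples of $r_0$. We show by induction that $r_j=t_jr_{j-1}$ with $\varrho\le t_j\le\lambda$. For $j\le\ell$ we have $t_j=\lambda$, and $\lambda\ge\varrho$ because $\psi_\ell(t)\ge t$ on $[0,1]$.

Suppose the claim holds up to $k\ge\ell$, and put $P=t_kt_{k-1}\cdots t_{k-\ell+1}\in[\varrho^\ell,1)$. Then $r_k=Pr_{k-\ell}$, so $\bar y_k=0$, $G_k=\|r_k\|^2$ and $V_k=(1/P-1)G_k>0$. Formula \eqref{eq:theta} gives $1-\theta_k=\ell/(\ell+1-P)$. Therefore
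\[
t_{k+1}=\frac{\ell\lambda}{\ell+1-P}\in[\varrho,\lambda].
\]
It follows that $\|r_k\|\ge\varrho^k\|r_0\|$. Theorem~\ref{thm:linear} and part (a) give the matching upper bound on the factor.

\textbf{Part (c).} Consider the curve
\[
w(s)=\frac1{\psi_\ell(e^{-is/\ell})}=\frac{\ell\,e^{is/\ell}}{\ell+1-e^{-is}},\qquad 0\le s\le2\pi\ell .
\]
Its logarithmic derivative is a positive multiple of
\[
-\ell\sin s+i(\ell+2)(1-\cos s).
\]
So its argument is strictly increasing, with total increase $2\pi$. Hence this curve and its reciprocal are Jordan curves that are star-shaped about $0$. By the argument principle, $\psi_\ell$ maps the open unit disc onto the interior of the reciprocal curve. Thus $\Omega_\ell$ is the closed star-shaped region bounded by $w(s)$.

This region is invariant under conjugation and under rotation by $2\pi/\ell$. As $s$ runs from $0$ to $\pi$, the point $w(s)$ moves from $1$ to $ce^{i\pi/\ell}$, where $c=\ell/(\ell+2)$, and its modulus decreases. The assertions for $\ell=1$ and $\ell=2$ follow. So does the fact that $\Omega_\ell$ contains the disc of radius $c$.

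Let $\ell\ge3$, and write this arc in polar coordinates $(r,\vartheta)$. We have
\[
r^{-2}=\cos^2(s/2)+c^{-2}\sin^2(s/2),\qquad -r\frac{d\vartheta}{dr}=c^{-1}\tan(s/2).
\]
Eliminating $s$ gives
\begin{equation}\label{eq:slope1}
-r\frac{d\vartheta}{dr}=\Big(\frac{1-r^2}{r^2-c^2}\Big)^{1/2}.
\end{equation}
The hypocycloid has the same symmetries. Its corresponding arc is $e^{is/\ell}(\ell-1+e^{-is})/\ell$, with logarithmic derivative a positive multiple of $-\ell\sin s+i(\ell-2)(1-\cos s)$. Put $c'=(\ell-2)/\ell$. On this arc $r^2=\cos^2(s/2)+c'^2\sin^2(s/2)$, and
\begin{equation}\label{eq:slope2}
-r\frac{d\vartheta}{dr}=c'\tan(s/2)=c'\Big(\frac{1-r^2}{r^2-c'^2}\Big)^{1/2}.
\end{equation}
Since $c'<c<1$, the right side of \eqref{eq:slope1} exceeds that of \eqref{eq:slope2} for $c<r<1$. Both arcs start at $r=1$, $\vartheta=0$. Hence, on every circle of radius $r\in(c,1]$, the set $\Omega_\ell$ covers at least the angles covered by the hypocycloid region. Circles of radius at most $c$ lie entirely in $\Omega_\ell$. \qed

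\subsection{Proof of Corollary~\ref{cor:symmetric}}
By Theorem~\ref{thm:linear} and Proposition~\ref{prop:regions}, the two worst-case factors are $\varrho_1(\lambda)$ and $\varrho_2(\lambda)$. The closed forms follow from $\psi_1(t)=1-(1-t)^2$ and $\psi_2(2\sin\phi)=\sin3\phi$.

For the first comparison, put $h=\sqrt{1-\lambda}$ and note that $(1-h)^2\le(1-h)/(1+h)$. For the second, the Chebyshev factor is the solution $t\in(0,1)$ of $2t/(1+t^2)=\lambda$, and the left side is increasing in $t$. With $\varrho=\varrho_2(\lambda)$,
\[
\lambda-\frac{2\varrho^2}{1+\varrho^4}=\frac{\varrho(1-\varrho)^2(3+2\varrho-2\varrho^3-\varrho^4)}{2(1+\varrho^4)}\ge0 .
\]
Hence $\varrho^2\le t$. \qed

\subsection{Proof of Theorem~\ref{thm:nonlinear}}
Translate so that $x_*=0$, and put $\eta(x)=q(x)-Wx$. Write $d=\tau-\rho$ and $K=m+\ell+1$.

\textbf{Part 1: The departure from the linear model.} Since $\epsilon\le(1-\|W\|)/2$, assumption \eqref{eq:near} gives, for $\|x\|\le R$,
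\begin{equation}\label{eq:equiv}
\|q(x)\|\le\|x\|,\qquad \frac{1-\|W\|}2\|x\|\le\|q(x)-x\|\le2\|x\| .
\end{equation}
Suppose that the iterates in the window at step $k$ lie in this ball. The cap then implies
\begin{equation}\label{eq:growth}
\|x_{k+1}\|\le\Lambda\max_{k-m\le j\le k}\|x_j\| ,
\end{equation}
where negative indices are omitted. Substituting $x_{k+1}=\sum_j\omega_j(Wx_j+\eta(x_j))$ in $r_{k+1}=(W-I)x_{k+1}+\eta(x_{k+1})$ shows that
\[
\xi_{k+1}=\eta(x_{k+1})-\sum_j\omega_j\eta(x_j).
\]
If also $\|x_{k+1}\|\le R$, we conclude from \eqref{eq:near}, \eqref{eq:equiv} and \eqref{eq:growth} that
\begin{equation}\label{eq:xi}
\|\xi_{k+1}\|\le2\Lambda\epsilon\max_{k-m\le j\le k}\|x_j\|\le\frac{d^2\tau^K}8\max_{k-m\le j\le k}\|r_j\| .
\end{equation}

\textbf{Part 2: Proof of (a).} Put
\[
N=\Lambda^{\ell+1}\delta,\qquad M=\frac{2^{\ell+2}N}{d\,\tau^K},
\]
and choose $\delta>0$ so small that $2\Lambda M/(1-\|W\|)\le R$. Shift the indices so that the $m+1$ given iterates are $x_0,\dots,x_m$. Lemma~\ref{lem:lyap} remains valid after this shift. By \eqref{eq:growth}, \eqref{eq:equiv} and \eqref{eq:yr}, we have $\|x_j\|\le N\le R$ and $\|y_j\|\le\|r_j\|\le2N$ for $0\le j\le K$.

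We prove by induction that
\begin{equation}\label{eq:claim}
\|x_j\|\le R\quad\text{and}\quad\|r_j\|\le M\tau^j\qquad\text{for all }j\ge0 .
\end{equation}
This holds for $j\le K$. Suppose it holds for $j\le k$, where $k\ge K$. By \eqref{eq:equiv} and \eqref{eq:growth}, $\|x_{k+1}\|\le2\Lambda M/(1-\|W\|)\le R$. Thus \eqref{eq:xi} gives
\begin{equation}\label{eq:xibound}
\|\xi_j\|\le\tfrac18d^2M\tau^{j+\ell}\qquad(m+1\le j\le k+1).
\end{equation}
We claim that
\[
S_j\le\tfrac78\,dM\tau^{j+1},\qquad \|y_j\|\le\tfrac78M\tau^{j+1}\qquad(K-1\le j\le k).
\]
For $j=K-1$ this follows from the definition of $M$, since $\|y_{K-1}\|\le2N$ and \eqref{eq:Sinit} gives $S_{K-1}\le2^{\ell+1}N$. For $K\le j\le k$, Lemma~\ref{lem:lyap} and \eqref{eq:xibound} give, successively in $j$,
\begin{align*}
S_j&\le\tfrac78\,dM\tau^j(\rho+d)=\tfrac78\,dM\tau^{j+1},\\
\|y_j\|&\le\tfrac78M\tau^j(\rho+d\tau)\le\tfrac78M\tau^{j+1}.
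\end{align*}
Therefore $\|r_{k+1}\|\le\|y_k\|+\|\xi_{k+1}\|\le M\tau^{k+1}$, which completes the proof of \eqref{eq:claim}. By \eqref{eq:equiv}, the iterates converge with factor at most $\tau$. The last sentence of (a) follows from \eqref{eq:growth}.

\textbf{Part 3: Proof of (b).} Differentiability at $x_*$ implies that, for every $\tau\in(\rho,1)$, condition \eqref{eq:near} holds for some $R>0$. Any one such $\tau$ gives local convergence. A run that converges to $x_*$ eventually satisfies the hypothesis of (a) for each $\tau$. Letting $\tau\downarrow\rho$ proves the assertion. \qed

\subsection{Proof of Theorem~\ref{thm:global}}
Let $\mu>0$ be a strong convexity constant of $F$, and put $z_k=q(x_k)$. By \eqref{eq:twopoint}, a two-point step satisfies \eqref{eq:test}. Hence $\|x_{k+1}-z_k\|\le\|z_k-z_{k-1}\|$ for every $k\ge1$.

For all $x,z\in\R^n$, smoothness and strong convexity give
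\[
F(q(x))\le F(x)-\frac{\|\nabla F(x)\|^2}{2L},\qquad
F(x)\le F(z)+\ip{\nabla F(x)}{x-z}-\frac\mu2\|x-z\|^2 .
\]
Adding these and expanding $\|q(x)-z\|^2$ yields the standard inequality
\[
F(q(x))+\frac L2\|q(x)-z\|^2\le F(z)+\frac{L-\mu}2\|x-z\|^2 .
\]
With $x=x_{k+1}$ and $z=z_k$, we obtain
\[
F(z_{k+1})+\frac L2\|z_{k+1}-z_k\|^2\le F(z_k)+\frac{L-\mu}2\|z_k-z_{k-1}\|^2 .
\]
Since $F$ is bounded below, summation shows that $\sum_k\|z_k-z_{k-1}\|^2<\infty$. Consequently,
\[
\frac1L\|\nabla F(x_{k+1})\|=\|x_{k+1}-z_{k+1}\|\le\|z_k-z_{k-1}\|+\|z_{k+1}-z_k\|\to0 ,
\]
and strong convexity gives $x_k\to x_*$.

If $F$ is twice differentiable at $x_*$, then $q$ has the symmetric Jacobian $W=I-\nabla^2F(x_*)/L$ there. Its spectrum lies in $[0,\lambda]$, where $\lambda=1-\lambda_{\min}(\nabla^2F(x_*))/L<1$. Theorem~\ref{thm:nonlinear}(b) applies, because its proof allows the two-point window at any step. It bounds the factor by $\rho_1(W)$. By Proposition~\ref{prop:regions}, this is at most $1-\sqrt{1-\lambda}$; the case $\lambda=0$ is immediate, since then $W=0$. \qed

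\section{Conclusion}\label{sec:conclusion}
Shortening the Anderson correction by the factor \eqref{eq:theta} gives a windowed method with the square-root convergence factor. It uses one evaluation per step and no spectral information, and the factor carries over to nonlinear operators that are differentiable at the fixed point. Three questions remain open. Can a rule based on the current window match the best stationary method with all $m$ coefficients free? Does a comparable guarantee hold for Jacobians that are far from normal? Does the method of Theorem~\ref{thm:global} satisfy a square-root complexity bound from the first step?

\end{document}
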